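\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[paper=a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bO}{\overline\Omega}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fF}{\mathfrak F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title[Multidimensional Bessel SPDEs]{Multidimensional Bessel SPDEs: existence and stability in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

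\begin{document}

\begin{abstract}
We construct the stochastic heat equation whose reversible measure is the bridge of a diffusion in a convex domain of $\R^d$, assuming that some positive power of the invariant density of the diffusion is concave and that the domain does not become thin at infinity. No smoothness is required. This covers reflecting Brownian motion in any convex body and $\beta$-Dyson Brownian motion for all $\beta\ge0$, whose path measures are in general not log-concave. We identify the renormalised drift, and prove that the law of the stationary solution depends continuously on the density. In particular it is the limit of solutions of classical SPDEs. The main step is a Poincar\'e inequality for the bridges, uniform in their endpoints.
\end{abstract}

\maketitle

\section{Introduction}

The law of a diffusion bridge can be realised as the equilibrium of a stochastic heat equation driven by space-time white noise. This idea goes back to Funaki's random string \cite{Fu} and underlies path sampling methods \cite{HSV}. However, the drift of the equation involves three derivatives of the invariant density of the diffusion. It is therefore ill-defined for several basic diffusions, whose density jumps or vanishes at a boundary that the string can reach.

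Elad Altman and Zambotti \cite{EAZ} studied the simplest such case, the Bessel processes, and found that the drift has to be renormalised. Here we develop a theory for vector-valued strings in convex domains. The explicit formulae used in \cite{EAZ} have no counterpart in this generality, and there is no comparison principle. We use instead the convexity of the target.

\subsection{From Bessel SPDEs to strings in convex domains}

\begin{df}
For $N\ge1$ and $\rho\in(0,1]$, let $\cW(N,\rho)$ be the set of $w:\R^d\to[0,\infty)$ such that $\Omega:=\{w>0\}$ is non-empty, open and convex, $w^{1/N}$ is concave on $\Omega$, and $\Omega\cap B(x,1)$ contains a ball of radius $\rho$ for each $x\in\bO$.

A \emph{triple} $(w,a,b)$ consists of such a weight and two points $a,b\in\bO$. We write $(w_j,a_j,b_j)\to(w,a,b)$ if all the weights lie in one class $\cW(N,\rho)$, $w_j\to w$ in $L^1_{\rm loc}(\R^d)$, $a_j\to a$ and $b_j\to b$.
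\end{df}

The condition on balls holds for some $\rho$ whenever $\Omega$ is bounded or is a cone. Set $m(\mathrm dx)=w(x)\dd x$ and $U=-\frac12\log w$. The closure of the form $\frac12\int|\nabla f|^2\dd m$, $f\in C_c^\infty(\R^d)$, defines a diffusion in $\bO$ with drift $-\nabla U$ and normal reflection. We denote by $P^T_{a,b}$ the law of its bridge from $a$ to $b$ over $[0,T]$, by $E^T_{a,b}$ the expectation, and by $X$ the canonical process.

Formally $P^1_{a,b}$ has density proportional to $\exp(-\int_0^1V(X_s)\dd s)$ with respect to a Brownian bridge, and its gradient dynamics is
\begin{equation}\label{formal}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial s^2}-\frac12\nabla V(u)+\xi,\qquad
V:=\frac{\Delta\sqrt w}{2\sqrt w}=\frac{|\nabla U|^2-\Delta U}2 .
\end{equation}
Here $u(t,0)=a$, $u(t,1)=b$, and $\xi$ is an $\R^d$-valued white noise on $\R_+\times[0,1]$. The main examples are the following.
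\begin{itemize}
\item $w=\mathbf 1_\Omega$ for a convex body $\Omega$. The diffusion is reflecting Brownian motion, and \eqref{formal} describes a string at the critical point of wetting of $\partial\Omega$. The drift is carried by $\partial\Omega$, and the formula for $V$ does not even define a distribution.
\item $w=\prod_{i<j}(x_j-x_i)^\beta$ on $\{x_1<\dots<x_d\}$, $\beta\ge0$. The diffusion is Dyson Brownian motion, and \eqref{formal} is the Calogero--Moser system
\[
\frac{\partial u_i}{\partial t}=\frac12\frac{\partial^2u_i}{\partial s^2}+\frac{\beta(\beta-2)}4\sum_{j\ne i}\frac1{(u_i-u_j)^3}+\xi_i .
\]
For $0<\beta<2$ the force is attractive and not integrable.
\item $w=(\det x)^\alpha$, $\alpha\ge0$, on the cone of positive definite matrices. For $1\times1$ matrices this is the Bessel SPDE of dimension $\delta=\alpha+1$.
\end{itemize}
In all three cases the singularity at the boundary has the same scaling as the noise, so it is not a small perturbation at short scales.

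\subsection{Stability of gradient dynamics}

When the path measure is log-concave the picture is well understood. Ambrosio, Savar\'e and Zambotti \cite{ASZ} proved that the gradient dynamics exists and depends continuously on the measure. This covers the Bessel SPDEs with $\delta\ge3$, first solved in \cite{NP,Za}. It also covers the string of Bounebache \cite{Bou}, whose equilibrium is a Brownian bridge \emph{conditioned} to stay in a convex set.

Log-concavity is lost for $\delta<3$. Stationary solutions were built for $\delta=1$ in \cite{EAZ} and for $\delta=2$ in \cite{EA}, by writing the bridge as the modulus of a Gaussian process. For the other $\delta<3$, \cite{EAZ} asks whether the gradient form is closable. Stability is a more delicate question, and Deuschel, Elad Altman and Orenshtein \cite{DEO} formulated conjectures on it for $\delta=1$. Convergence results for non-convex potentials were obtained in \cite{BZ,GW}, for bounded perturbations of log-concave measures, and in \cite{LLZ}, where the limit is log-concave. Dirichlet forms for strings in smooth manifolds were constructed in \cite{RWZZ}.

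\subsection{Outline of the results}

We renormalise the drift by splitting the point $s$ into $s\pm\eps$. For $y,z\in\bO$ let
\[
\ff_\eps(y,z):=\frac1{\eps^2}\Big(E^{2\eps}_{y,z}[X_\eps]-\frac{y+z}2\Big).
\]
If $w$ is smooth in $\Omega$, then $\ff_\eps(x,x)\to-\frac12\nabla V(x)$ for $x\in\Omega$, see Lemma \ref{interior}. The rigorous form of \eqref{formal} is
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial s^2}+\lim_{\eps\to0}\ff_\eps\big(u(t,s-\eps),u(t,s+\eps)\big)+\xi .
\end{equation}

Let $H=L^2(0,1;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $C_b^1(H)$ be the space of bounded functions with bounded continuous Fr\'echet gradient. We call $w$ \emph{regular} if $w=h_+^N$, where $N\ge8$, $h\in C^\infty(\R^d)$ has negative definite Hessian, and $\{h>0\}$ is bounded and non-empty.

\begin{thm}\label{main}
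Let $(w,a,b)$ be a triple with $w\in\cW(N,\rho)$, and let $\mu=P^1_{a,b}$.
\begin{enumerate}
\item The form $\cE(F,G)=\frac12\int\langle\nabla F,\nabla G\rangle\dd\mu$ on $C_b^1(H)$ is closable. Its closure is a local quasi-regular Dirichlet form, with a spectral gap bounded below in terms of $d,N,\rho$. The associated stationary diffusion $u$ is a continuous map $\R_+\times[0,1]\to\bO$.
\item The process $u$ solves \eqref{spde}, and up to equality in law it is the only stationary energy solution (Theorem \ref{equation}).
\item If $(w_j,a_j,b_j)\to(w,a,b)$, the corresponding processes $u^j$ converge to $u$ in law, locally uniformly on $\R_+\times[0,1]$.
\item Every triple is a limit of triples with $w_j$ regular and $a_j,b_j\in\Omega_j$. For these, $u^j$ never touches $\partial\Omega_j$ and is the strong solution of the classical equation \eqref{formal} started at equilibrium.
\end{enumerate}
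\end{thm}

The central assertion is (3). It is a stability theorem of the type of \cite{ASZ}, in which convexity is asked of the target and not of the path measure. Together with (4), it shows that the solutions of regularised equations converge, and that the limit is the same for all regularisations in our class. It also gives continuity in $\beta$ for the Calogero--Moser system, and continuity in the convex body for the Hausdorff distance.

In one dimension, the weights $w_\eta=((x/\eta)\wedge1)^2$ on $(0,\infty)$ give the bridge version of the continuum wetting model of \cite{DEO}. Its dynamics therefore converges to the process of \cite{EAZ} as $\eta\to0$. Such a convergence was conjectured in \cite{DEO}, for a mollified model with a free end.

The proof has three steps. We first show that a bridge stays within a diffusive distance of the segment joining its endpoints, however far apart they are (Proposition \ref{midpoint}). We deduce a Poincar\'e inequality for all bridges with a single constant (Theorem \ref{poincare}). Finally we use this inequality on short intervals to approximate any function of finite energy by smooth functions, in a way that passes to the limit in $w$ (Proposition \ref{compact}). This also yields an integration by parts formula (IbPF), and hence the SPDE.

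Section \ref{s:prelude} recalls a finite-dimensional variance inequality. The three steps occupy Sections \ref{s:bridges}, \ref{s:poincare} and \ref{s:dyn}. The IbPF and the equation are derived in Section \ref{s:ibp}, and Section \ref{s:open} lists what our method leaves open.

\section{A prelude}\label{s:prelude}

The following fact is classical, and the proof is the bisection argument of \cite{Ma}. It is a simple model for Section \ref{s:poincare}, where an inequality on an interval is again deduced from the same inequality on shorter intervals. We shall also use it in Section \ref{s:dyn}.

\begin{lm}\label{chain}
Let $\pi$ be a probability measure proportional to $\prod_{i<L}k_i(x_i,x_{i+1})\prod_{i\le L}\nu_i(\mathrm dx_i)$, where the $\nu_i$ are finite measures on $\R^d$ and $1\le k_i\le A$. Then, with a constant depending only on $A$,
\[
\Var_\pi f\le C(A)\sum_{i=1}^LE_\pi\Var_\pi\big(f\mid(x_l)_{l\ne i}\big).
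\]
\end{lm}

\begin{proof}
Let $\Gamma(L)$ be the best constant over all such measures of length $L$. It is finite by comparison with a product measure. Under $\pi$, $(x_i)$ is a Markov chain, and each transition kernel dominates $A^{-2}$ times the next marginal. So each kernel contracts centred $L^2$ functions by the factor $\vartheta=1-A^{-2}$. The maximal correlation between $(x_i)_{i\le l}$ and $(x_i)_{i>l+r}$ is thus at most $\vartheta^r$, whence
\[
(1-\vartheta^r)\Var f\le E\Var\big(f\mid(x_i)_{i\le l}\big)+E\Var\big(f\mid(x_i)_{i>l+r}\big).
\]
The conditional measures are of the same type as $\pi$. For large $L$ take $r=\lfloor\sqrt L/4\rfloor$ and average over $r$ disjoint windows $(l,l+r]\subset[L/3,2L/3]$. This gives
$\Gamma(L)\le(1-\vartheta^r)^{-1}(1+1/r)\max_{L'\le2L/3}\Gamma(L')$, so $\Gamma$ is bounded.
\end{proof}

\section{Weighted diffusions and associated bridges}\label{s:bridges}

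From now on $w\in\cW(N,\rho)$, $n:=d+N$ and $m(x,r):=m(B(x,r))$. Unless stated otherwise, $C$ denotes constants depending only on $d,N,\rho$. By convexity, $\Omega\cap B(x,r)$ contains a ball of radius $\rho r$ if $x\in\bO$ and $r\le1$. Hence $\cW(N,\rho)$ is invariant under the rescalings $w\mapsto w(x+r\,\cdot)$, $r\le1$. The classes increase with $N$.

\subsection{Heat kernels}

Concavity of $w^{1/N}$ gives
\begin{equation}\label{homothety}
m\big(z+\lambda(A-z)\big)\ge\lambda^nm(A),\qquad z\in\bO,\quad A\subset\Omega,\quad0<\lambda\le1 .
\end{equation}
In particular $m(x,r')\le(r'/r)^nm(x,r)$ for $x\in\bO$ and $r\le r'$.

The space $(\bO,|\cdot|,m)$ is a standard example of an $\mathrm{RCD}^*(0,n)$ space, see \cite{EKS} for this notion. Its heat kernel $p_t(x,y)$ with respect to $m$ is positive and continuous on $(0,\infty)\times\bO^2$. We use three known results, written here for the generator $\frac12\Delta-\nabla U\cdot\nabla$. The first two are the Li--Yau Harnack inequality \cite{LY}, \cite[Theorem 1.3]{Ji} and the Gaussian bound \cite{JLZ}:
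\begin{align}
p_s(a,x)&\le(t/s)^{n/2}\exp\Big(\frac{|x-y|^2}{2(t-s)}\Big)\,p_t(a,y),\qquad 0<s<t,\label{harnack}\\
p_t(x,y)&\le C\,m(x,\sqrt t)^{-1}\exp\big(-|x-y|^2/3t\big).\label{gauss}
\end{align}
The third is the convergence of heat kernels \cite[Theorem 3.3]{AHT}:
\begin{equation}\label{aht}
(w_j,x_j,y_j)\to(w,x,y)\quad\Longrightarrow\quad p^j_t(x_j,y_j)\to p_t(x,y).
\end{equation}
By concavity, $w_j\to w$ also implies that $U_j\to U$ locally uniformly on $\Omega$, and that $\nabla U_j\to\nabla U$ a.e.\ and locally boundedly on $\Omega$.

\subsection{Bridges}

The point of the next estimate is that the constant does not depend on $|a-b|$. Dividing upper by lower Gaussian bounds would not give this. For the Dyson weights it can also be read off from the sharp kernel estimates of \cite{GS}.

\begin{prop}\label{midpoint}
For all $t>0$ and $a,b,x\in\bO$, with $c=(a+b)/2$ and $C$ depending only on $n$,
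\[
\frac{e^{-C|x-c|^2/t}}{C\,m(c,\sqrt t)}\le\frac{p_t(a,x)\,p_t(x,b)}{p_{2t}(a,b)}\le\frac{C\,e^{-|x-c|^2/(Ct)}}{m(c,\sqrt t)} .
\]
\end{prop}

\begin{proof}
Restricting $w$ to large balls and using \eqref{aht}, we may assume that $\Omega$ is bounded. By scaling we take $t=1$. We work in a frame moving along the segment. Let $v=(b-a)/2$, $c_s=a+sv$, and
\[
f_s(x)=p_s(a,x)\exp\big(v\cdot(x-a)-s|v|^2/2\big).
\]
Completing the square in \eqref{harnack}, we find
\begin{equation}\label{moving}
f_s(x)\le(t/s)^{n/2}\exp\Big(\frac{|(x-c_s)-(y-c_t)|^2}{2(t-s)}\Big)f_t(y),\qquad 0<s<t.
\end{equation}
Put $\phi=f_{1/2}(c_{1/2})$ and $m_0=m(c,1)$. We claim that
\begin{equation}\label{twosided}
C^{-1}\phi\,e^{-|x-c|^2}\le f_1(x)\le C\phi\,e^{-|x-c|^2/C}.
\end{equation}
The lower bound is a case of \eqref{moving}.

For the upper bound we use the integral maximum principle, see \cite{Gr}. Let
\[
I(s)=\int f_s^2\,e^{|x-c_s|^2/2s}\dd m=\int p_s(a,\cdot)^2e^{2\psi}\dd m,\qquad
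\psi=v\cdot(x-a)-\frac{s|v|^2}2+\frac{|x-c_s|^2}{4s}.
\]
Writing $p=p_s(a,\cdot)$, the heat equation gives
\[
I'=-\int|\nabla(pe^\psi)|^2\dd m+\int\big(|\nabla\psi|^2+2\partial_s\psi\big)p^2e^{2\psi}\dd m
\le-\int\frac{|x-c_s|^2}{4s^2}\,p^2e^{2\psi}\dd m .
\]
So $I$ is non-increasing, and
\[
sI'(s)+(n+1)I(s)\le C\int_{|x-c_s|^2\le4(n+1)s}f_s^2\dd m .
\]
Let $s\le1/4$. On the domain of the last integral, $f_s\le Cs^{-n/2}\phi$ by \eqref{moving}. This domain has measure at most $Cm_0$, by \eqref{homothety} with centre $b$ and ratio $1/(2-s)$. Hence $(s^{n+1}I)'\le C\phi^2m_0$. For fixed $a,b$ we have $I(s)=O(s^{-n})$ as $s\to0$, by \eqref{gauss}. Therefore $I(9/8)\le I(1/4)\le C\phi^2m_0$.

Now fix $x$ and set $z=x-c$ and $x'=x+(b-x)/8$, so that $x'-c_{9/8}=7z/8$. Apply \eqref{moving} with $s=1$, $t=9/8$, square it, and integrate over $y\in B(x',1)$:
\[
f_1(x)^2\,m(x',1)\le C\exp\Big(8\big(\tfrac18|z|+1\big)^2-\tfrac49\big(\tfrac78|z|-1\big)_+^2\Big)\,I(9/8).
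\]
By \eqref{homothety}, $m(x',1)\ge(7/8)^n(1+|z|)^{-n}m_0$. Since $\frac49\cdot\frac{49}{64}>\frac18$, \eqref{twosided} follows.

Let $\tilde f$ be defined like $f$ with $a$ and $b$ exchanged. The linear terms cancel in $f_1\tilde f_1$, which is thus a constant multiple of $p_1(a,\cdot)p_1(\cdot,b)$. We conclude by normalising, since $\int e^{-\alpha|x-c|^2}\dd m$ is comparable to $m_0$ for each $\alpha>0$.
\end{proof}

Under $P^T_{a,b}$ we write $c_s=a+\frac sT(b-a)$ and $Z_s=X_s-c_s$.

\begin{cor}\label{subgauss}
For all $s\ne s'$ in $[0,T]$,
\[
E^T_{a,b}\exp\Big(\frac{|Z_s-Z_{s'}|^2}{C|s-s'|}\Big)\le2 .
\]
If $(w_j,a_j,b_j)\to(w,a,b)$, the bridges converge weakly in $C([0,T];\R^d)$.
\end{cor}

\begin{proof}
Expand $Z$ in the tent functions of height one over dyadic intervals $I$. By the Markov property and Proposition \ref{midpoint}, the coefficient of $I$ has sub-Gaussian norm at most $C|I|^{1/2}$. At most two tents per generation contribute to $Z_s-Z_{s'}$, each with a factor at most $1\wedge(2|s-s'|/|I|)$. Summing gives the bound, and hence tightness. Finite-dimensional marginals converge by \eqref{aht} and Scheff\'e's lemma.
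\end{proof}

\subsection{Regular weights}

\begin{lm}\label{approx}
Let $N\ge8$. Every triple with $w\in\cW(N,\rho)$ is a limit of triples with $w_j\in\cW(N,\rho/4)$ regular and $a_j,b_j\in\Omega_j$. For a regular weight, $V$ and $\nabla^2V$ are bounded below on $\Omega$.
\end{lm}

This is proved in Appendix \ref{s:app}. In the rest of this subsection $w=h_+^N$ is regular. The generator applied to $1/h$ is bounded above, so the solution of $\mathrm dX=-\nabla U(X)\dd s+\mathrm dW$, with $W$ a Brownian motion, does not reach $\partial\Omega$. For $a,b\in\Omega$, Girsanov's theorem gives
\begin{equation}\label{fk}
P^T_{a,b}(\mathrm dX)\ \propto\ \mathbf 1_{\{X([0,T])\subset\Omega\}}\,e^{-\int_0^TV(X_s)\dd s}\ \mathbb W^T_{a,b}(\mathrm dX),
\end{equation}
where $\mathbb W^T_{a,b}$ is the law of the Brownian bridge. Since $0\le h(z)\le h(y)+\nabla h(y)\cdot(z-y)$, we have
\begin{equation}\label{basic}
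(z-y)\cdot\nabla U(y)\le N/2,\qquad y\in\Omega,\ z\in\bO .
\end{equation}
In particular $|\nabla U(y)|\le N/(2\dist(y,\Omega^c))$.

\begin{lm}\label{layer}
Let $w$ be regular, $t\le1$ and $a,b\in\Omega$. Then $E^{2t}_{a,b}|\nabla U(X_t)|\le Ct^{-1/2}$. Moreover $P^{2t}_{a,b}\big(\dist(X_t,\Omega^c)<\lambda\rho\sqrt t\big)\to0$ as $\lambda\to0$, at a rate depending only on $d,N,\rho$.
\end{lm}

\begin{proof}
Rescale to $t=1$. Let $c=(a+b)/2$ and $B(x_0,\rho)\subset\Omega\cap B(c,1)$. By \eqref{basic},
\[
\rho|\nabla U(y)|\le N/2+(y-x_0)\cdot\nabla U(y).
\]
Multiply by $e^{-|y-c|^2/C}w(y)$ and integrate by parts, using $w\nabla U=-\frac12\nabla w$. The result is at most $Cm(c,1)$, and Proposition \ref{midpoint} gives the first claim.

For $A\ge1$, the homothety of centre $x_0$ and ratio $1-\lambda$ maps $\Omega\cap B(c,A)$ into itself, at distance at least $\lambda\rho$ from $\Omega^c$. By \eqref{homothety}, the rest of $B(c,A)$ has measure at most $n\lambda A^nm(c,1)$. Proposition \ref{midpoint} gives the second claim on letting $\lambda\to0$ and then $A\to\infty$.
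\end{proof}

\section{Poincar\'e inequalities}\label{s:poincare}

\subsection{The statement}

\begin{thm}\label{poincare}
There is $C=C(d,N,\rho)$ such that, for all $w\in\cW(N,\rho)$, $a,b\in\bO$, $T\le1$ and $F\in C_b^1(L^2(0,T;\R^d))$,
\begin{equation}\label{PI}
\Var_{P^T_{a,b}}(F)\le C\,T^2\,E^T_{a,b}\int_0^T|\nabla F(X)_s|^2\dd s .
\end{equation}
\end{thm}

For paths with a free end, inequalities of this kind follow from martingale representation, see \cite{RWZZ,Wu}. Pinned paths are harder. For the Malliavin gradient on a loop space, the inequality holds over hyperbolic space \cite{CLW} but fails over some simply connected manifolds \cite{Eb}.

We prove a weak form of \eqref{PI} by comparison with a guided process as in \cite{DH}. We then upgrade it by a uniform integrability argument in the spirit of \cite{Ai}, placed inside an induction on $T$.

\subsection{Three lemmas}

In this subsection $w$ is regular, $a,b\in\Omega$, $P=P^1_{a,b}$, and $F\in C_b^1(H)$ satisfies $E\|\nabla F\|^2\le1$. We write $\|\cdot\|_p$ for the norm of $L^p(P)$.

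\begin{lm}\label{weak}
Let $\eta\in(0,1/8)$ and $\eps>0$. There are $K=K(\eta,\eps,d,N,\rho)$ and a measurable function $Y$ of the path on $[0,\eta]\cup[1-\eta,1]$ such that $P(|F-Y|>K)\le\eps$.
\end{lm}

\begin{proof}
Here $K$ denotes constants with the dependence stated. Put $\tau=1-\eta$, $x=X_\eta$ and $y=X_\tau$. Let $\mathcal G$ be the event that $|Z_\eta|,|Z_\tau|\le1/r$ and that $x,y$ are at distance at least $2r$ from $\Omega^c$. By Corollary \ref{subgauss} and Lemma \ref{layer}, applied given $X_{2\eta}$ and $X_{1-2\eta}$, we can fix $r=1/K$ such that $P(\mathcal G^c)\le\eps/3$. We condition on a path outside $(\eta,\tau)$ for which $\mathcal G$ holds. Let $Q$ be the conditional law, which is the bridge from $x$ to $y$ over $[\eta,\tau]$.

\emph{Step 1: a guided process.} Let $\tilde Q$ be the law of the solution of
\begin{equation}\label{guided}
\mathrm dX_s=\Big(-\nabla U(X_s)+\frac{y-X_s}{\tau-s}\Big)\dd s+\mathrm dW_s,\qquad X_\eta=x .
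\end{equation}
By Girsanov's theorem it stays in $\Omega$ on $[\eta,\tau)$. By \eqref{basic}, the bounded process $|X_s-y|^2$ has drift at most $n-2|X_s-y|^2/(\tau-s)$. So it converges as $s\to\tau$, and the limit is $0$. The path therefore stays in a compact subset of $\Omega$. We apply Girsanov's theorem relative to the Brownian bridge, localised to compact sets, and It\^o's formula to $U(X)$. Comparing with \eqref{fk}, we get
\[
D:=\frac{\mathrm d\tilde Q}{\mathrm dQ}=\frac{e^{-J}}{E_Qe^{-J}},\qquad
J=\int_\eta^\tau\iota_s\dd s,\qquad\iota_s=\frac{(X_s-y)\cdot\nabla U(X_s)}{\tau-s}.
\]

The drift in \eqref{guided} is minus the gradient of a convex function. So replacing $W$ by $W+\gamma$ changes the solution by at most $\int|\dot\gamma|$ in the uniform norm. Hence $F(X)$, as a function of $W$, is Lipschitz along Cameron--Martin directions, and its Malliavin gradient has norm at most $\|\nabla F(X)\|$. The Gaussian $L^1$ Poincar\'e inequality \cite{Pi} bounds the mean absolute deviation of such a function by $\sqrt{\pi/2}$ times the mean norm of this gradient. With $Y=E_{\tilde Q}F$ we obtain
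\begin{equation}\label{pisier}
E_Q\big[D\,|F-Y|\big]\le2E_Q\big[D\,\|\nabla F\|\big].
\end{equation}

\emph{Step 2: bounds on $J$.} Let $v=(y-x)/(\tau-\eta)$ and $\zeta_s=X_s-y+(\tau-s)v$, the deviation of $X$ from the chord. Then $\iota_s=(\frac{\zeta_s}{\tau-s}-v)\cdot\nabla U(X_s)$. The velocity $v$ is not bounded, but $|v-(b-a)|\le4/r$, and \eqref{basic} with $z=a$ and $z=b$ gives
\[
\eta\,|(b-a)\cdot\nabla U(X_s)|\le N/2+|Z_s|\,|\nabla U(X_s)|,\qquad s\in[\eta,\tau].
\]
As $|Z_s|\le|\zeta_s|+1/r$, it follows that
\begin{equation}\label{iota}
|\iota_s|\le K+K\Big(1+\frac{|\zeta_s|}{\tau-s}\Big)|\nabla U(X_s)| .
\end{equation}
By convexity the chord is at distance at least $2r$ from $\Omega^c$. So $|\nabla U(X_s)|\le K$ when $|\zeta_s|\le r$. When $|\zeta_s|>r$ we use $\iota_s\ge-N/(2(\tau-s))$, which is \eqref{basic} with $z=y$. In both cases $\iota_s\ge-K(1+|\zeta_s|/(\tau-s))$. By Corollary \ref{subgauss}, $\int|\zeta_s|(\tau-s)^{-1}\dd s$ has bounded sub-Gaussian norm under $Q$. Thus $E_Qe^{-2J}\le K$.

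Let $\Lambda$ be $1$ plus the $\frac13$-H\"older seminorm of $\zeta$. Its moments are bounded, by Corollary \ref{subgauss} and Kolmogorov's criterion. We have $|\zeta_s|\le\Lambda(\tau-s)^{1/3}$, which is at most $r$ when $\tau-s\le(r/\Lambda)^3$. Splitting the integral at this time, \eqref{iota} gives
\[
|J|\le K\Lambda^3\Big(1+\int_\eta^\tau|\nabla U(X_s)|\dd s\Big).
\]
Lemma \ref{layer}, applied given $X_{s\pm\sigma}$ with $\sigma=(s-\eta)\wedge(\tau-s)$, shows that $E_Q|\nabla U(X_s)|\le C\sigma^{-1/2}$. Hence $E_Q|J|^{1/2}\le K$.

\emph{Step 3: conclusion.} By Step 2, $K^{-1}\le E_Qe^{-J}\le K$ and $E_QD^2\le K$. Also $Q(D<1/K)\le\eps/3$ for $K$ large enough. Apply Cauchy--Schwarz in \eqref{pisier} and integrate over the conditioning. This gives $E[\mathbf 1_{\mathcal G}D|F-Y|]\le K$, and Markov's inequality finishes the proof.
\end{proof}

Let $R(T_0)\in(0,\infty]$ be the best constant in \eqref{PI} for the given regular $w$, over all endpoints in $\Omega$ and all $T\le T_0$. Given the path outside disjoint open intervals $I_i$ of length at most $T_0$, the pieces inside them are independent bridges. By tensorisation of the variance,
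\begin{equation}\label{tensor}
E\Var\Big(F\Bigm|X\text{ outside }\bigcup I_i\Big)\le R(T_0)\sum_i|I_i|^2\,E\int_{I_i}|\nabla F(X)_s|^2\dd s .
\end{equation}

\begin{lm}\label{conc}
Suppose that $R:=R(2/3)<\infty$, and let $\eps\in(0,1)$. There are $K=K(\eps,d,N,\rho)$ and $\gamma\in\R$ such that $P(|F-\gamma|>K+\eps\sqrt R)\le\eps$.
\end{lm}

\begin{proof}
Let $\mathcal I$ be the $\sigma$-field of the path on $[2\eta,1-2\eta]$. By Corollary \ref{subgauss} there is $A$, independent of $\eta$, such that $\mathcal A=\{|Z_{2\eta}|\vee|Z_{1-2\eta}|\le A\sqrt\eta\}$ has probability at least $1-\eps/3$.

On $\mathcal A$, by Proposition \ref{midpoint}, the law of $(X_\eta,X_{1-\eta})$ given $\mathcal I$ dominates $\alpha$ times the normalised restriction of $m\otimes m$ to $B(c_\eta,\sqrt\eta)\times B(c_{1-\eta},\sqrt\eta)$. Here $\alpha\in(0,1)$ depends on $A$ but not on $\eta$. So on $\mathcal A$ the conditional law of the path on $[0,\eta]\cup[1-\eta,1]$ dominates $\alpha\nu$, for a fixed probability measure $\nu$.

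Let $G=E[F\mid\mathcal I]$. By \eqref{tensor}, $\|F-G\|_2\le2\eta\sqrt R$. We can thus fix $\eta$, independently of $R$, such that $P(|F-G|>\frac\eps2\sqrt R)\le\alpha\eps/6$. Take $Y$ and $K$ from Lemma \ref{weak} with error $\alpha\eps/6$, and set $K'=K+\frac\eps2\sqrt R$. Then
\[
\alpha\int P\big(\mathcal A,\ |G-Y(\omega)|>K'\big)\,\nu(\mathrm d\omega)\le P(|G-Y|>K')\le\alpha\eps/3 .
\]
Hence some value $\gamma=Y(\omega)$ satisfies $P(\mathcal A,|G-\gamma|>K')\le\eps/3$. The claim follows.
\end{proof}

Let $\Pi_1$ and $\Pi_2$ be the conditional expectations given $X_{1/3}$ and given $X_{2/3}$.

\begin{lm}\label{ui}
For each $\eps>0$ there is $\kappa=\kappa(\eps,n)>0$ such that $\|\Pi_2\Pi_1G\|_2\le\eps\|G\|_2$ whenever $P(G\ne0)\le\kappa$.
\end{lm}

\begin{proof}
Write $z_i=Z_{i/3}$. By Proposition \ref{midpoint}, $z_1-z_2/2$ is uniformly sub-Gaussian given $z_2$, and so is $z_2-z_1/2$ given $z_1$. If $|z_1|+|z_2|>A$, one of these two vectors has norm greater than $A/4$. Let $G_i\ge0$ be a function of $z_i$. Cauchy--Schwarz gives
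\[
E\big[G_1G_2\mathbf 1_{\{|z_1-z_2/2|>A/4\}}\big]\le\|G_1\|_2\,E\big[G_2^2\,P(|z_1-z_2/2|>A/4\mid z_2)\big]^{1/2},
\]
and symmetrically. In particular $P(|z_2|\le A)\ge1/2$ for large $A$.

On $\{|z_1|,|z_2|\le A\}$ the conditional density of $X_{1/3}$ given $X_{2/3}$ is comparable to $1/m(c_{1/3},1)$, with constants depending on $A$. So it is at most $C_A$ times the marginal density. Altogether,
\[
E[G_1G_2]\le Ce^{-A^2/C}\|G_1\|_2\|G_2\|_2+C_A\|G_1\|_1\|G_2\|_1 .
\]
Take $G_1=|\Pi_1G|$, for which $\|G_1\|_1\le\sqrt\kappa\|G\|_2$. Choose first $A$ and then $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{poincare}}

We keep the setting of the previous subsection and assume that $R=R(2/3)<\infty$. By orthogonality and \eqref{tensor},
\[
\|F-\Pi_2\Pi_1F\|_2^2=\|F-\Pi_2F\|_2^2+\|\Pi_2(F-\Pi_1F)\|_2^2\le\tfrac49R+\tfrac49R .
\]
Take $\eps=1/100$ and $\kappa$ from Lemma \ref{ui}. Apply Lemma \ref{conc} with $\eps\wedge\kappa$, and split $F-\gamma$ according to whether its modulus exceeds $K+\eps\sqrt R$. We get
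\[
\|\Pi_2\Pi_1(F-\gamma)\|_2\le K+\eps\sqrt R+\eps\|F-\gamma\|_2 .
\]
Since $(\sqrt{8/9}+\eps)/(1-\eps)<0.97$, the two bounds give $\Var(F)^{1/2}\le C+0.97\sqrt R$.

Brownian scaling maps bridges of length $T\le1$ to bridges of length $1$ for the regular weight $w(\sqrt T\,\cdot)\in\cW(N,\rho)$, and preserves the constant in \eqref{PI}. Therefore
\begin{equation}\label{rec}
R(T)^{1/2}\le C+0.97\,R(2T/3)^{1/2},\qquad T\le1 .
\end{equation}
By Lemma \ref{approx}, $\nabla^2V\ge-K_w$ for some $K_w>0$. If $K_wT^2\le\pi^2/2$, the measure \eqref{fk} is uniformly log-concave on $L^2(0,T;\R^d)$ with parameter $\pi^2/(2T^2)$, and the Brascamp--Lieb inequality \cite{BL} gives $R(T)\le2/\pi^2$. Applying \eqref{rec} finitely many times, we see that $R(1)<\infty$. As $R(2/3)\le R(1)$, \eqref{rec} then bounds $R(1)$ in terms of $d,N,\rho$ only.

For a general triple, both sides of \eqref{PI} are continuous under weak convergence of the bridge. We conclude by Lemma \ref{approx} and Corollary \ref{subgauss}.\qed

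\section{The dynamics via Dirichlet forms}\label{s:dyn}

Throughout this section $(w_j,a_j,b_j)\to(w,a,b)$, and a constant sequence is allowed. By Corollary \ref{subgauss} and Skorokhod's theorem, we realise the bridges $X^j\sim\mu_j$ and $X\sim\mu$ on one probability space, with $X^j\to X$ uniformly a.s.

\subsection{Dirichlet form}

The next lemma is a version of closability which is uniform in $j$. It only uses the behaviour of the path away from $\partial\Omega$, and is proved in Appendix \ref{s:app}.

\begin{lm}\label{closable}
Let $G_j\in C_b^1(H)$ satisfy $G_j(X^j)\to0$ in $L^1$ and $\sup_jE\|\nabla G_j(X^j)\|^2<\infty$. Then $E\langle\nabla G_j(X^j),\Psi(X)\rangle\to0$ for every $\Psi\in L^2(\mu;H)$.
\end{lm}

For a constant sequence this says that $\nabla$ is well defined and closable in $L^2(\mu)$. We denote the closed form by $(\cE,D(\cE))$, its generator by $\cL$, and set $\cR=(1-\cL)^{-1}$. We write $\cE(F)=\cE(F,F)$ and $\cE_1(F)=\cE(F)+\int F^2\dd\mu$. Smooth cylinder functions are dense in $D(\cE)$, by finite-dimensional projection and mollification.

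A closed gradient form of this type on a separable Hilbert space is local and quasi-regular, and so has an associated diffusion \cite[IV.3, IV.4.b, V.1]{MR}. The argument is also written out in \cite[Appendix A]{EAZ}. The diffusion is conservative, and we let $u$ be its stationary version. The spectral gap is Theorem \ref{poincare}.

\subsection{A smoothing operator}

Lemma \ref{closable} does not imply stability. One must also know that a limit of functions of bounded energy lies in $D(\cE)$, and not merely in some larger Sobolev space. For this we characterise $D(\cE)$ by local variances, in the spirit of \cite{KS}.

Let $\ell=1/L$ with $L\ge4$ an integer, and let $\theta\in[0,1)$. Set $s_i=(i+\theta)\ell$ for $1\le i\le L-2$, $s_0=0$ and $s_{L-1}=1$. Fix a radial probability density $\varphi$ with $\sqrt\varphi\in C_c^\infty(B(0,1))$. Let $g_i$ be i.i.d.\ with density $\varphi$, independent of all the bridges. We observe the path on the grid with an error:
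\[
O_\theta=\big(X_{s_i}+\sqrt\ell\,g_i\big)_{1\le i\le L-2}.
\]
For $F\in L^2(\mu)$ we have $E[F(X)\mid O_\theta]=\hat F_\theta(O_\theta)$, where, with $0/0=0$,
\begin{equation}\label{bayes}
\hat F_\theta(o)=\frac{E\big[F(X)\prod_i\varphi((o_i-X_{s_i})/\sqrt\ell)\big]}{E\big[\prod_i\varphi((o_i-X_{s_i})/\sqrt\ell)\big]}.
\end{equation}

\begin{prop}\label{twoscale}
For $F\in L^2(\mu)$ let $\mathcal K(F)=\sup_{\ell,\theta}\ell^{-2}E\Var(F(X)\mid O_\theta)$. Then $F\in D(\cE)$ if and only if $\mathcal K(F)<\infty$, and in this case $C^{-1}\cE(F)\le\mathcal K(F)\le C\cE(F)$.
\end{prop}

\begin{proof}
\emph{Upper bound.} By density we may take $F\in C^1_b(H)$. By Theorem \ref{poincare}, \eqref{tensor} now holds for any weight with the constant $C$. Let $\bar F$ be the conditional expectation of $F$ given $(X_{s_i})_i$. Then
\[
E\Var(F\mid O_\theta)=E|F-\bar F|^2+E\Var(\bar F\mid O_\theta),
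\]
and the first term is at most $C\ell^2\cE(F)$.

Given $O_\theta=o$, the vector $(X_{s_i})$ has a law proportional to $\prod p_\ell(x_i,x_{i+1})\prod\nu_i(\mathrm dx_i)$, with $\nu_i$ supported in $B_i=\bO\cap B(o_i,\sqrt\ell)$. Let $y_i$ be the midpoint of some point of $B_i$ and some point of $B_{i+1}$. By Proposition \ref{midpoint}, on $B_i\times B_{i+1}$ the kernel $p_\ell(x,x')$ equals
\[
m(y_i,\sqrt\ell)\,p_{\ell/2}(x,y_i)\,p_{\ell/2}(y_i,x')
\]
up to a factor between $C^{-1}$ and $C$. We absorb these one-site factors into the $\nu_i$ and apply Lemma \ref{chain}:
\begin{align*}
E\Var(\bar F\mid O_\theta)&\le C\sum_iE\Var\big(\bar F\mid O_\theta,(X_{s_l})_{l\ne i}\big)\le C\sum_iE\Var\big(\bar F\mid(X_{s_l})_{l\ne i}\big)\\
&\le C\sum_iE\Var\big(F\mid X\text{ outside }(s_{i-1},s_{i+1})\big)\le C\ell^2\cE(F).
\end{align*}
The third inequality follows from the Markov property and Jensen's inequality.

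\emph{Lower bound.} Truncation decreases $\mathcal K$, so we may assume that $F$ is bounded. The function $f_\theta(x)=E\hat F_\theta(x+\sqrt\ell g)$ is smooth, with derivatives bounded uniformly in $\theta$. Point evaluations are not continuous on $H$, but averaging over the position of the grid removes this defect. Indeed
\[
S_\ell F(X):=\int_0^1f_\theta(X_{s_1},\dots,X_{s_{L-2}})\dd\theta
\]
belongs to $C_b^1(H)$. Its gradient equals $\ell^{-1}\nabla_if_\theta$ at $s=(i+\theta)\ell$, and vanishes outside $[\ell,1-\ell]$.

We have $\nabla_if_\theta(x)=-\ell^{-1/2}E[\hat F_\theta(x+\sqrt\ell g)\nabla\log\varphi(g_i)]$. The components of the vectors $\nabla\log\varphi(g_i)$ are centred, square integrable and orthogonal. By Bessel's inequality, $\sum_i|\nabla_if_\theta(x)|^2\le C\ell^{-1}\Var\hat F_\theta(x+\sqrt\ell g)$. Therefore
\[
2\cE(S_\ell F)=\frac1\ell\int_0^1E\sum_i|\nabla_if_\theta|^2\dd\theta\le\frac C{\ell^2}\int_0^1E|\hat F_\theta(O_\theta)-F(X)|^2\dd\theta\le C\mathcal K(F).
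\]
By Jensen's inequality, $E|S_\ell F-F|^2\le\ell^2\mathcal K(F)$. Let $\ell\to0$ and use that $\cE$ is closed.
\end{proof}

\subsection{Convergence of the dynamics}

We mark the objects attached to $\mu_j$ with an index $j$. The next result is a compact form of Mosco convergence with varying reference measures, for which see \cite{Ko}.

\begin{prop}\label{compact}
Let $F_j\in D(\cE^j)$ with $\sup_j\cE^j_1(F_j)<\infty$. There is $F\in D(\cE)$ such that, along a subsequence, $F_j(X^j)\to F(X)$ in $L^p$ for all $p<2$ and
\begin{equation}\label{gradconv}
E\langle\nabla F_j(X^j),\Psi(X)\rangle\to E\langle\nabla F(X),\Psi(X)\rangle,\qquad\Psi\in L^2(\mu;H).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $F_j\in C_b^1(H)$ and $\cE_1^j(F_j)\le1$, and that $F_j(X^j)$ converges weakly in $L^2$ to some $\Phi$. Define $F$ by $F(X)=E[\Phi\mid X]$.

Fix $\ell,\theta$ and use the same errors $g_i$ for all $j$. If $o^j\to o$, the products in \eqref{bayes} converge boundedly a.s., so the numerators and denominators converge. The limiting denominator is a.s.\ positive at $o=O_\theta$. Hence $\hat F_{j,\theta}(O^j_\theta)\to\hat F_\theta(O_\theta)$ a.s. These variables are bounded in $L^2$, so the convergence also holds in $L^1$ and weakly in $L^2$.

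By Proposition \ref{twoscale}, $\|F_j(X^j)-\hat F_{j,\theta}(O^j_\theta)\|_2\le C\ell$. Jensen's inequality and weak lower semicontinuity give
\[
\|F(X)-\hat F_\theta(O_\theta)\|_2\le\|\Phi-\hat F_\theta(O_\theta)\|_2\le C\ell .
\]
So $\mathcal K(F)<\infty$ and $F\in D(\cE)$. Moreover $\limsup_j\|F_j(X^j)-F(X)\|_1\le2C\ell$ for every $\ell$. This proves convergence in $L^1$, and hence in $L^p$ for $p<2$.

Finally let $G_i\in C_b^1(H)$ converge to $F$ in $D(\cE)$. If $i(j)\to\infty$ slowly enough, then $G_{i(j)}(X^j)\to F(X)$ and $\nabla G_{i(j)}(X^j)\to\nabla F(X)$ in $L^2$. Lemma \ref{closable} for $F_j-G_{i(j)}$ gives \eqref{gradconv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (3)]
Write $f_j\rightsquigarrow f$ if the $f_j$ are uniformly bounded and $f_j(X^j)\to f(X)$ in probability. In this case $F_j=\cR^jf_j$ is uniformly bounded, has bounded energy, and satisfies
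\[
\cE^j(F_j,G)+\int F_jG\dd\mu_j=\int f_jG\dd\mu_j,\qquad G\in C_b^1(H).
\]
Since $\nabla G(X^j)\to\nabla G(X)$ in $L^2$, Proposition \ref{compact} lets us pass to the limit along subsequences. Each limit lies in $D(\cE)$, in which $C_b^1(H)$ is dense, so it equals $\cR f$. Thus $\cR^jf_j\rightsquigarrow\cR f$.

The same then holds for polynomials in the resolvent. The operator $e^{t\cL}$ is a continuous function of $\cR$, whose spectrum lies in $[0,1]$. By Weierstrass' theorem, $e^{t\cL^j}f_j\rightsquigarrow e^{t\cL}f$. As $\rightsquigarrow$ is preserved by products, the Markov property gives convergence of the finite-dimensional distributions of $u^j$ in $H$.

For $k\in H$, the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} writes $\langle u^j_t-u^j_{t'},k\rangle$ as half the difference of a forward and a backward martingale increment, each with bracket $\|k\|^2|t-t'|$. Let $|t-t'|\le1$, and apply this to the averages of the coordinates over an interval of length $|t-t'|^{1/2}$ containing $s$. Together with Corollary \ref{subgauss}, this yields
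\begin{equation}\label{holder}
\|u^j(t,s)-u^j(t',s')\|_p\le C_p(1+|b_j-a_j|)\big(|t-t'|^{1/4}+|s-s'|^{1/2}\big),\qquad p<\infty .
\end{equation}
Kolmogorov's criterion gives both joint continuity and tightness.
\end{proof}

\section{Integration by parts formulae and the SPDE}\label{s:ibp}

\subsection{The formula}

For $k\in C_c^2((0,1);\R^d)$ and small $\eps$, set $\partial_kG=\langle\nabla G,k\rangle$ and
\[
\fF^k_\eps(X)=\int_0^1k_s\cdot\ff_\eps(X_{s-\eps},X_{s+\eps})\dd s .
\]
This is a bounded function, since $|\ff_\eps|\le C\eps^{-3/2}$ by Proposition \ref{midpoint}.

\begin{thm}\label{ibp}
For every triple and every such $k$,
\[
E^1_{a,b}[\partial_kG]+E^1_{a,b}[\langle k'',X\rangle\,G]=-2\lim_{\eps\to0}E^1_{a,b}[\fF^k_\eps\,G],
\]
uniformly over $G\in D(\cE)$ with $\cE_1(G)\le1$.
\end{thm}

\begin{proof}
Let $\chi_\eps(r)=(\eps-|r|)_+$, and define
\[
\Theta_\eps(y,z)=\eps^{-3/2}\sup_G\Big|\Cov_{P^{2\eps}_{y,z}}(G,X_\eps)-\frac12E^{2\eps}_{y,z}\int_0^{2\eps}\chi_\eps(r-\eps)\,\nabla G(X)_r\dd r\Big|,
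\]
where the supremum runs over $G\in C_b^1$ with $E^{2\eps}_{y,z}\|\nabla G\|^2\le1$. By Theorem \ref{poincare} and Corollary \ref{subgauss}, $\Theta_\eps\le C$. For the Brownian bridge the difference inside the modulus vanishes, by Gaussian integration by parts.

We claim that $\Theta_{\eps_j}(y_j,z_j)\to0$ if $\eps_j\to0$, $y_j\to y\in\Omega$ and $|z_j-y_j|=O(\sqrt{\eps_j})$. Rescale the bridges to unit length. The weights $w(y_j+\sqrt{2\eps_j}\,\cdot)/w(y_j)$ converge to the constant $1$, and along a subsequence the endpoints converge. Choose nearly optimal centred $G_j$. They are bounded in $L^2$ by Theorem \ref{poincare}. By Proposition \ref{compact}, along a further subsequence both terms converge to the same expressions for a Brownian bridge and a function in its Sobolev space. These are equal, which proves the claim.

For $s\in(0,1)$ we have $X_s\in\Omega$ a.s. Hence $E[\Theta_\eps(X_{s-\eps},X_{s+\eps})^2]\to0$.

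Now let $G\in C_b^1(H)$ with $\cE_1(G)\le1$. Let $\mathcal O_s$ be the $\sigma$-field of the path outside $(s-\eps,s+\eps)$, and let $(\Delta_\eps k)_s=\eps^{-2}(k_{s+\eps}+k_{s-\eps}-2k_s)$. By the definition of $\ff_\eps$,
\[
\fF^k_\eps+\tfrac12\langle\Delta_\eps k,X\rangle=\eps^{-2}\int k_s\cdot\big(E[X_s\mid\mathcal O_s]-X_s\big)\dd s .
\]
Multiplying by $G$ and taking expectations,
\begin{align*}
E\big[G\,(\fF^k_\eps+\tfrac12\langle\Delta_\eps k,X\rangle)\big]&=-\eps^{-2}\int k_s\cdot E\Cov(G,X_s\mid\mathcal O_s)\dd s\\
&=-\tfrac12E\langle\nabla G,\eps^{-2}\chi_\eps*k\rangle+r_\eps .
\end{align*}
By the definition of $\Theta_\eps$ and Cauchy--Schwarz,
\[
|r_\eps|\le\eps^{-1/2}\Big(\int|k_s|^2E[\Theta_\eps(X_{s-\eps},X_{s+\eps})^2]\dd s\Big)^{1/2}\big(2\eps\,E\|\nabla G\|^2\big)^{1/2}.
\]
This tends to $0$ uniformly in $G$. Finally $\eps^{-2}\chi_\eps*k\to k$ and $\Delta_\eps k\to k''$ in $H$.
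\end{proof}

\subsection{The equation}

Consider cylinder functions $F=g(\langle k_1,\cdot\rangle,\dots,\langle k_q,\cdot\rangle)$, where $k_i\in C_c^2((0,1);\R^d)$ and $g$ is smooth with bounded derivatives of all positive orders. The generator of \eqref{spde} before the limit in $\eps$ acts on them by
\[
\cL_\eps F=\frac12\sum_{i,l}\partial_{il}g\,\langle k_i,k_l\rangle+\sum_i\partial_ig\,\Big(\frac12\langle k_i'',\cdot\rangle+\fF^{k_i}_\eps\Big).
\]
Let $\|\cdot\|_{-1}$ be the norm of the dual $D(\cE)^*$, in which $L^2(\mu)$ is dense. The following notion, and the short uniqueness argument below, are adapted from the theory of energy solutions \cite{GP,GPP}.

\begin{df}
A \emph{stationary energy solution} of \eqref{spde} is a continuous $H$-valued process $v$, with $v_t\sim\mu$ for all $t$, such that
\begin{enumerate}
\item[(a)] $E|\int_0^tf(v_r)\dd r|^2\le C_t\|f\|_{-1}^2$ for all $f\in L^2(\mu)$ and $t>0$;
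\item[(b)] $F(v_t)-F(v_0)-\lim_{\eps\to0}\int_0^t\cL_\eps F(v_r)\dd r$ is a martingale for every cylinder function $F$, the limit being taken in $L^2$.
\end{enumerate}
\end{df}

\begin{thm}\label{equation}
The process $u$ is a stationary energy solution, and every other one has the same law. There is a cylindrical Wiener process $M$ on $H$, in the filtration of $u$, such that for all $k\in C_c^2((0,1);\R^d)$ and $t\ge0$, with a limit in $L^2$,
\begin{equation}\label{weakform}
\langle u_t-u_0,k\rangle=\frac12\int_0^t\langle u_r,k''\rangle\dd r+\lim_{\eps\to0}\int_0^t\fF_\eps^k(u_r)\dd r+M_t(k).
\end{equation}
\end{thm}

\begin{proof}
Extend $\cL$ to the bounded map $F\mapsto-\cE(F,\cdot)$ from $D(\cE)$ to $D(\cE)^*$. Theorem \ref{ibp}, applied to the functions $G\,\partial_ig$, shows that $\cL_\eps F\to\cL F$ in $D(\cE)^*$ for each cylinder function $F$.

For $F$ in the $L^2$ domain of $\cL$,
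\begin{equation}\label{dynkin}
M^F_t=F(u_t)-F(u_0)-\int_0^t\cL F(u_r)\dd r
\end{equation}
is a continuous martingale with bracket $\int_0^t\|\nabla F(u_r)\|^2\dd r$, see \cite[Section 5.2]{FOT}. Take $F=\cR f$, so that $f=F-\cL F$ and $\cE_1(F)=\|f\|_{-1}^2$. This gives (a). By (a), the time integral extends continuously to $D(\cE)^*$, and then \eqref{dynkin} extends to all $F\in D(\cE)$. This gives (b). For $F=\langle k,\cdot\rangle$ it gives \eqref{weakform}, by L\'evy's characterisation.

Conversely, let $v$ be a stationary energy solution. By (a) and the density of cylinder functions, (b) extends to all $F\in D(\cE)$. Take $F=(\lambda-\cL)^{-1}f$ with $f$ bounded and continuous, and $\lambda>0$. We obtain
\[
E\Big[\int_0^\infty e^{-\lambda r}f(v_{t+r})\dd r\Bigm|(v_r)_{r\le t}\Big]=(\lambda-\cL)^{-1}f(v_t).
\]
By uniqueness of Laplace transforms, $v$ is Markov with semigroup $e^{t\cL}$.
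\end{proof}

\subsection{Comparison with the classical equation}

\begin{lm}\label{interior}
If $w$ is smooth in $\Omega$, then $\ff_\eps(y,z)\to-\frac12\nabla V(x)$ as $(\eps,y,z)\to(0,x,x)$ with $x\in\Omega$.
\end{lm}

\begin{proof}
Fix a small $r>0$. By Corollary \ref{subgauss}, the event $\{\|Z\|_\infty>r\}$ has probability $O(\eps^p)$ for all $p$, under both $P^{2\eps}_{y,z}$ and $\mathbb W^{2\eps}_{y,z}$. On its complement, by Girsanov's theorem, the density of the first law with respect to the second is proportional to
\[
\exp\Big(-\int_0^{2\eps}\big(V(c_s+Z_s)-V(c_s)\big)\dd s\Big)=1-\int_0^{2\eps}\nabla V(c_s)\cdot Z_s\dd s+O(\eps\|Z\|_\infty^2).
\]
Under $\mathbb W^{2\eps}_{y,z}$ the process $Z$ is symmetric, and $\int_0^{2\eps}E[Z_\eps\otimes Z_s]\dd s=\frac12\eps^2\,\mathrm{Id}$. Hence $\ff_\eps(y,z)=-\frac12\nabla V(y)+O(|y-z|+\sqrt\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (4)]
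The first sentence is Lemma \ref{approx}. Let $w=h_+^N$ be regular and $a,b\in\Omega$. By \eqref{gauss}, the density of $X_s$ with respect to $m$ is bounded near $\partial\Omega$, uniformly in $s$. So $\sup_sE[h(X_s)^{-7}]<\infty$, and $h(u)^{-7}$ is a.s.\ locally integrable on $\R_+\times[0,1]$.

By \eqref{holder}, $h(u)$ is locally $\frac37$-H\"older for the parabolic distance, for which space-time has dimension $3$. A zero of $h(u)$ would thus contradict integrability. So $u$ stays in $\Omega$, and Lemma \ref{interior} turns \eqref{weakform} into \eqref{formal}. Since $\nabla V$ is locally Lipschitz in $\Omega$, the solution is strong, and pathwise unique among continuous $\Omega$-valued solutions.
\end{proof}

\section{Conjectures and open problems}\label{s:open}

Our results concern the stationary regime and convergence in law. We do not prove pathwise uniqueness for \eqref{spde} or the strong Feller property, and we do not construct the process from every initial condition. In the Bessel case, the first two questions were raised in \cite{EAZ}.

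The exponent $N$ is finite and positive throughout. This excludes Bessel bridges of dimension $\delta<1$. It also excludes general log-concave weights, such as the penalisations $\exp(-j\dist(\cdot,\Omega)^2)$, for which we no longer have Proposition \ref{midpoint}. We conjecture that part (3) of Theorem \ref{main} holds for all log-concave weights.

Finally, our constants depend on $d$ and $N$. Bounds for Dyson bridges that are uniform in the number of particles would be a first step towards a gradient dynamics for the $\beta$-Airy line ensembles with $\beta<2$.

\appendix

\section{Proofs of two technical results}\label{s:app}

\begin{proof}[Proof of Lemma \ref{approx}]
Fix $x_0\in\Omega$. For $j\ge2$ the weight $w\mathbf 1_{B(x_0,j)}$ lies in $\cW(N,\rho/2)$. To see this, move a given point by $1/2$ towards $x_0$, stopping at $x_0$ if necessary, and consider the ball of radius $1/2$ there. By a diagonal argument it now suffices to treat bounded $\Omega$, losing another factor $2$ in $\rho$.

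The functions $x\mapsto\sup_{y\in\Omega}(w(y)^{1/N}-j|x-y|)$ are concave on $\R^d$ and uniformly bounded above. They converge to $w^{1/N}$ locally uniformly in $\Omega$, and to $-\infty$ uniformly outside any neighbourhood of $\bO$. Mollify them at a small enough scale and subtract a small multiple of $|x|^2$. This gives regular weights $w_j\to w$. The sets $\Omega_j$ eventually contain any compact subset of $\Omega$ and lie in any neighbourhood of $\bO$. This yields the condition on balls and the points $a_j,b_j$.

Let $w=h_+^N$ be regular. Then $V=\phi/h^2$, where $\phi=\frac{N(N-2)}8|\nabla h|^2+\frac N4h\Delta h$ is smooth. By concavity $\nabla h\ne0$ on $\partial\Omega$, so $\phi>0$ near $\partial\Omega$. There, for a unit vector $e$,
\[
\partial_e^2V=\frac{6\phi(\partial_eh)^2}{h^4}-\frac{4\,\partial_e\phi\,\partial_eh}{h^3}-\frac{2\phi\,\partial_e^2h}{h^3}+\frac{\partial_e^2\phi}{h^2}\ge\frac{c_w}{h^3}-\frac{C_w}{h^2},
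\]
with $c_w>0$, by completing the square in the first two terms. So $V$ and $\nabla^2V$ are positive near $\partial\Omega$, and they are continuous in $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{closable}]
Fix $I=[s_1,s_2]\subset(0,1)$, a closed ball $B\subset\Omega$, and $k\in C_c^2((s_1,s_2);\R^d)$. Let $\phi$ be a bounded function of the path, Lipschitz for the uniform norm, which vanishes unless $X(I)\subset B$. Let $\mathbb W$ be the law of Brownian motion on $I$ started from Lebesgue measure, restricted to paths in $B$. Put
\[
\Lambda_j=\exp\Big(-\int_I\nabla U_j(X_s)\cdot\mathrm dX_s-\frac12\int_I|\nabla U_j(X_s)|^2\dd s\Big),
\]
and define $\Lambda$ in the same way from $U$.

For large $j$ the $\nabla U_j$ are uniformly bounded on $B$, and they converge a.e. So $\Lambda_j\to\Lambda$ in $\mathbb W$-measure, and the $\Lambda_j$ are bounded in $L^2(\mathbb W)$. They are also bounded below by a positive constant, because $\int_I\nabla U_j\cdot\mathrm dX\le U_j(X_{s_2})-U_j(X_{s_1})$ by convexity.

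By Girsanov's theorem, the law of $X^j|_I$ restricted to paths in $B$ is $\Lambda_j\mathbb W$ times a function of the two endpoints. This function is bounded uniformly in $j$, by \eqref{aht}. These laws are thus uniformly absolutely continuous with respect to $\mathbb W$. Approximating $\Lambda^{-1}$ in $\mathbb W$-measure by continuous functions, we deduce that
\begin{equation}\label{lusin}
(\phi\Lambda_j^{-1})(X^j)\to(\phi\Lambda^{-1})(X)\quad\text{boundedly in probability.}
\end{equation}

Given the path outside $I$, the weight $\Lambda_j^{-1}$ turns the conditional law on paths in $B$ into a multiple of that of a Brownian bridge. The Cameron--Martin formula therefore gives
\[
\int\Lambda_j^{-1}\phi\,\partial_kG_j\dd\mu_j=-\int\Lambda_j^{-1}G_j\,\big(\partial_k\phi+\phi\,\langle k'',\cdot\rangle\big)\dd\mu_j .
\]
The right-hand side is at most a constant times $E|G_j(X^j)|$ in modulus, so it tends to $0$. By \eqref{lusin}, the lemma holds for $\Psi=\phi\Lambda^{-1}k$.

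These fields span a dense subspace of $L^2(\mu;H)$. Indeed, if $\Psi'$ is orthogonal to all of them, then $\Psi'(X)$ vanishes a.e.\ on $I$ for $\mu$-almost every $X$ that maps $I$ into the interior of $B$. Let $I$ and $B$ range over countable families. Since $X_s\in\Omega$ a.s.\ for each $s\in(0,1)$, we get $\Psi'=0$. The gradients are bounded in $L^2$, so the lemma holds for all $\Psi$.
\end{proof}

\end{document}
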